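\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CR}[1]{\textsf{\textup{cr}}(#1)}
\newcommand{\RCR}[1]{\overline{\textsf{\textup{cr}}}(#1)}
\newcommand{\CCR}[1]{\textsf{\textup{cr}}^{\star}(#1)}
\DeclareMathOperator{\vol}{vol}

\title[Rectilinear Drawings and Excluded Minors]{Rectilinear Drawings of Graphs with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wood and Telle conjectured that the crossing number of a graph with a fixed excluded minor is at most a constant times the sum of the squares of its degrees. We prove this conjecture, and show that the bound is achieved with straight edges. In particular, graphs with bounded degree and an excluded minor have linear rectilinear crossing number, which answers a second question of theirs.

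The constant is polynomial in the order of the excluded minor. Moreover, a $K_t$-minor-free graph with $m$ edges and maximum degree $\Delta$ has rectilinear crossing number $O(t^2\log t\cdot\Delta m)$, which is best possible up to the factor $\log t$.

We also obtain bounds with optimal dependence on the genus for the rectilinear crossing number, and with optimal dependence on the tree-width for the convex crossing number.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{crossing number} $\CR{G}$ of a graph\footnote{Graphs are finite and undirected, and in this section they are simple. We write $|G|$, $\|G\|$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$. The notation $O(\cdot)$ hides absolute constants only.} $G$ is the least number of crossings with which $G$ can be drawn in the plane. If each edge must be a straight line-segment, then one obtains the \emph{rectilinear crossing number} $\RCR{G}$. Bounds on the first parameter do not automatically transfer to the second: Bienstock and Dean~\cite{BD} found graphs with $\CR{G}=4$ and $\RCR{G}$ arbitrarily large.

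This paper is about upper bounds for minor-closed families. Pach and T\'oth~\cite{PT} and B\"or\"oczky et al.~\cite{BPT} proved that $\CR{G}\leq c\sum_v\deg(v)^2$ for graphs embedded in a fixed surface. Wood and Telle~\cite{WT} proved that $\CR{G}\leq c(H)\,\Delta(G)^2\,|G|$ for every $H$-minor-free graph $G$. Dujmovi\'c et al.~\cite{DKMW} improved this bound to $c(H)\,\Delta(G)\,|G|$.

Two problems from \cite{WT} were left open by this improvement. The first is the conjecture that $\CR{G}\leq c(H)\sum_v\deg(v)^2$. Apart from graphs of bounded genus, it was known for $H=K_5$ and $H=K_{3,3}$ \cite{DKMW}. The second is whether $H$-minor-free graphs of bounded degree have rectilinear crossing number linear in $|G|$. A theorem of Shahrokhi et al.~\cite{SSSV} gives a bound of order $|G|\log|G|$, and Dujmovi\'c and La Rose~\cite{DL} proved that $\RCR{G}\leq c(H)\,\Delta(G)\,|G|$ whenever $\CR{H}\leq1$. Our main result solves both problems.

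\begin{theorem}\label{thm:Main}
For every graph $H$ there is a constant $c=c(H)$, bounded by a polynomial in $|H|$, such that every $H$-minor-free graph $G$ satisfies
\[
\CR{G}\;\leq\;\RCR{G}\;\leq\;c\sum_{v\in V(G)}\deg(v)^2\enspace.
\]
\end{theorem}

We have $\sum_v\deg(v)^2\leq2\Delta(G)\|G\|$, and $H$-minor-free graphs have linearly many edges. So Theorem~\ref{thm:Main} implies the bounds of \cite{DKMW,DL,WT} just quoted. The degree of the polynomial is inherited from the structure theorem of Gorsky et al.~\cite{GSW}, and is large. For bounds in terms of the maximum degree we nearly determine the dependence on the excluded minor.

\begin{theorem}\label{thm:Degree}
For $t\geq2$, every $K_t$-minor-free graph $G$ satisfies
\[
\RCR{G}=O\big(t^2\log t\cdot\Delta(G)\,\|G\|\big)\enspace.
\]
\end{theorem}

The factor $t^2$ is necessary, even for $\CR{G}$ (Section~\ref{sec:Lower}). We do not know whether the logarithm is.

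The proofs assemble a drawing from drawings of quotient graphs, while keeping track of how many edges meet the vertical line through each vertex (Sections~\ref{sec:Layouts} and~\ref{sec:Tools}). The geometric core is a result about planar graphs (Section~\ref{sec:Planar}). We then treat surfaces (Section~\ref{sec:Genus}) and arbitrary excluded minors (Sections~\ref{sec:Minors} and~\ref{sec:Degree}).

\subsection{Complementary Results}

Djidjev and Vr\v{t}o~\cite{DV} proved that $\CR{G}=O(g\,\Delta(G)\,|G|)$ for graphs of orientable genus $g$. We obtain a linear dependence on the genus for rectilinear drawings, in terms of the squared degrees.

\begin{theorem}\label{thm:Genus}
Every graph $G$ of Euler genus\footnote{The \emph{Euler genus} of a sphere with $a$ handles and $b$ cross-caps is $2a+b$. That of a graph is the minimum over the surfaces in which it embeds.} $g$ satisfies
\[
\RCR{G}=O\Big(g\sum_{v\in V(G)}\deg(v)^2\Big)\enspace.
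\]
\end{theorem}

The \emph{convex crossing number} $\CCR{G}$ is defined by rectilinear drawings with all the vertices on a circle. Wood and Telle~\cite{WT} bounded it for graphs of bounded tree-width, with a quadratic dependence on $\Delta(G)$. We improve their bound as follows.

\begin{theorem}\label{thm:Convex}
Every graph $G$ of tree-width $k$ satisfies
\[
\CCR{G}=O\Big(k\sum_{v\in V(G)}\deg(v)^2\Big)\enspace.
\]
\end{theorem}

Theorems~\ref{thm:Genus} and~\ref{thm:Convex} are tight up to absolute constants.

\section{Layouts and Hierarchies}\label{sec:Layouts}

From now on graphs may have parallel edges, which are counted with multiplicity. To \emph{identify} a set $P$ of vertices is to replace it by one vertex, deleting loops and keeping parallel edges. The result is denoted by $G/P$. The \emph{pattern} of a partition of $S\subseteq V(G)$ is obtained from $G[S]$ by identifying each part.

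Let $e(A,B)$ be the number of edges between disjoint sets $A,B\subseteq V(G)$, and let
\[
\partial(A):=e(A,V(G)\setminus A),\quad
\vol(A):=\sum_{v\in A}\deg(v),\quad
W(A):=\sum_{v\in A}\deg(v)^2 .
\]
Let $W(G):=W(V(G))$. Note that $W(A)\leq\vol(A)^2\leq|A|\,W(A)$.

A \emph{layout} of $G$ places the vertices at distinct points of the plane, and represents each edge by the closed segment between its endpoints. A \emph{crossing} is a pair of edges that intersect and have no common endpoint. The \emph{load} of a vertex is the number of edges that meet the vertical line through it, incident edges included. A sufficiently small perturbation creates no crossing and increases no load. Hence we may assume, when convenient, that a layout is \emph{generic}: no three vertices are collinear, no two have the same $x$- or $y$-coordinate, and no three distinct segments share an interior point.

The \emph{cost} $\kappa(G)$ is the least $K$ for which $G$ has a random layout such that:
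\begin{itemize}
\item the expected number of crossings is at most $K$, and
\item the expected load of each vertex is at most $\sqrt{K}$.
\end{itemize}
The minimum exists because crossings and loads take finitely many values. Cost does not increase on taking subgraphs, $\kappa(G)\leq\|G\|^2$, and $\RCR{G}\leq\kappa(G)$ if $G$ is simple.

A \emph{hierarchy} of $G$ is a family of nonempty subsets of $V(G)$, including $V(G)$ and all singletons, in which any two sets are disjoint or nested. Under inclusion it forms a tree, whose root $V(G)$ has depth $0$. The sets with at least two vertices are its \emph{nodes}. The children of a node $S$ partition $S$, and $G_S$ denotes the pattern of this partition.

Tree decompositions have their usual meaning (they are called \emph{strong} in \cite{WT}). We often use the following standard fact, usually for cliques with one vertex.

\begin{lemma}\label{lem:Centroid}
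Consider a tree decomposition of a graph $J$, and a finite list of cliques of $J$ with nonnegative weights. Then there is a bag $X$ such that, for each component of $J-X$, the cliques that meet the component have at most half the total weight.
\end{lemma}

\begin{proof}
Move the weight of each clique to a bag containing it, and let $X$ be a weighted centroid of the tree. All the bags that meet a given component of $J-X$ lie in one branch at $X$.
\end{proof}

\section{Manipulating Layouts}\label{sec:Tools}

This section presents four tools on which the later proofs rely.

\subsection*{Tool \#1. Substitution:}
Replacing a vertex by a tiny drawing is a device used in \cite{DL,WT}. We also flatten the tiny drawing, so that from its point of view every edge that leaves it is vertical.

\begin{lemma}[Substitution]\label{lem:Subst}
Let $\emptyset\neq P\subseteq V(G)$. Suppose that $G/P$ and $G[P]$ have layouts with $c_0$ and $c_1$ crossings, and with loads $\ell_0$ and $\ell_1$, respectively. Then $G$ has a layout with at most
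\[
c_0+c_1+\partial(P)^2+\sum_{u\in P}e(u,V(G)\setminus P)\,\ell_1(u)
\]
crossings, in which each $v\notin P$ has load at most $\ell_0(v)$, and each $u\in P$ has load at most $\ell_0(P)+\ell_1(u)$.
\end{lemma}

\begin{proof}
Assume that the layout of $G/P$ is generic, with $P$ at the origin. Replace this vertex by the image of the layout of $G[P]$ under $(x,y)\mapsto(\epsilon x,\epsilon^2y)$. As $\epsilon\to0$, the edges of $G[P]$ converge to the origin, and the other edges converge to their positions in $G/P$. Thus for small $\epsilon$ the loads are as claimed, and at most $c_0$ crossings involve an edge with no endpoint in $P$. There are $c_1$ crossings inside $G[P]$, and at most $\partial(P)^2$ between edges that leave $P$.

Finally consider an edge $uv$ with $u\in P$ and $v\notin P$. The inverse map restores the layout of $G[P]$ and sends $v$ to $(x_v/\epsilon,y_v/\epsilon^2)$, where $y_v\neq0$. In these coordinates the direction of $uv$ tends to the vertical. So for small $\epsilon$, the edge $uv$ crosses at most $\ell_1(u)$ edges of $G[P]$.
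\end{proof}

\subsection*{Tool \#2. Assembling a Hierarchy:}
Loads accumulate under repeated substitution. We control them by a shifting argument in the manner of Baker~\cite{Baker}.

\begin{lemma}[Hierarchy Lemma]\label{lem:Hier}
For every hierarchy of a graph $G$,
\[
\kappa(G)\;\leq\;11\sum_{\textup{nodes }S}\big(\kappa(G_S)+\partial(S)^2\big)\enspace.
\]
\end{lemma}

\begin{proof}
Let $k_S:=\kappa(G_S)+\partial(S)^2$ and $K:=\sum_Sk_S$. We may assume that $G$ has an edge, so $K>0$. Take an optimal random layout of each pattern, and substitute these layouts from the root downwards. By Lemma~\ref{lem:Subst}, the node $S$ adds at most $k_S+\partial(S)\sqrt{\kappa(G_S)}\leq\frac32k_S$ crossings in expectation. Thus:
\begin{itemize}
\item[$(*)$] there is a random layout with at most $\frac32\sum_Sk_S$ expected crossings, in which each vertex $v$ has expected load at most $\sum_{S\ni v}\sqrt{k_S}$.
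\end{itemize}

Let $z_S:=\sum_{S'\supseteq S}\sqrt{k_{S'}}$, and associate the interval $(z_S-\sqrt{k_S},z_S]$ with the node $S$. Choose $\xi\in[0,\sqrt K)$ uniformly. \emph{Mark} the root and each node whose interval meets $\xi+\sqrt K\,\mathbb Z$. A non-root node $S$ is marked with probability $\sqrt{k_S/K}$, and $\partial(S)\leq\sqrt{k_S}$. So we can fix $\xi$ such that the sum of $\partial(S)$ over the marked nodes is at most $\sqrt K$.

For each marked node $M$, let $C_M$ be the set of vertices for which $M$ is the smallest marked node containing them. An edge between two of these sets leaves a marked node, so there are at most $\sqrt K$ such edges. Say that a node $S$ \emph{belongs} to $M$ if $M$ is the smallest marked node containing $S$. The nonempty sets $S\cap C_M$, where $S$ belongs to $M$, form a hierarchy of $G[C_M]$ together with the singletons. Represent each of its nodes by the smallest possible $S$. Then the pattern of that node is a subgraph of $G_S$, and at most $\partial(S)$ edges of $G[C_M]$ leave it.

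For $v\in C_M$, the nodes $S$ with $v\in S\subsetneq M$ are unmarked and have consecutive intervals. These intervals therefore have total length at most $\sqrt K$. Also $k_M\leq K$. Hence $(*)$ gives random layouts of the graphs $G[C_M]$ with expected loads at most $2\sqrt K$, and with at most $\frac32K$ expected crossings altogether.

Identify each nonempty $C_M$, take any layout of the resulting graph, and substitute the layouts just found. Since $\sum_M\partial(C_M)\leq2\sqrt K$, the expected number of crossings is at most $K+\frac32K+4K+4K<11K$. The expected loads are at most $3\sqrt K$.
\end{proof}

The hierarchy consisting of $V(G)$, $V(G)\setminus X$ and the singletons gives:

\begin{corollary}\label{cor:Delete}
$\kappa(G)\leq11\,\kappa(G-X)+22\vol(X)^2$ for all $X\subseteq V(G)$.\qed
\end{corollary}

\subsection*{Tool \#3. Balancing:}
The terms $\partial(S)^2$ can be eliminated by halving the edges that leave each node. Balancing the boundary in a recursion is a familiar idea from VLSI layout; see \cite{BL}. A node $S$ is \emph{balanced} if $e(P,V(G)\setminus S)\leq\frac12\partial(S)$ for every child $P$ of $S$ that is a node.

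\begin{lemma}\label{lem:Balance}
Suppose that every node of even depth in a hierarchy of $G$ is balanced. Then $\sum_S\partial(S)^2\leq49\sum_SW(G_S)$, and hence
\[
\kappa(G)=O\Big(\sum_S\big(\kappa(G_S)+W(G_S)\big)\Big)\enspace.
\]
\end{lemma}

\begin{proof}
Let $x_i^2$ and $y_i^2$ be the sums of $\partial(S)^2$ and of $W(G_S)$ over the nodes of depth $i$. Thus $x_0=0$. If $P$ is a child of $S$, then $\partial(P)=e(P,V(G)\setminus S)+\deg_{G_S}(P)$. The sum of $e(P,V(G)\setminus S)^2$ over the children that are nodes is at most $\partial(S)^2$, and is at most half of this if $S$ is balanced. By the triangle inequality in $\ell_2$, we have $x_{i+1}\leq x_i+y_i$ for odd $i$, and $x_{i+1}\leq2^{-1/2}x_i+y_i$ for even $i$. Therefore
\[
x_{i+1}\leq\sum_{j\leq i}2^{-\lfloor(i-j)/2\rfloor/2}\,y_j\enspace,
\]
and $\|x\|_2\leq2(1-2^{-1/2})^{-1}\|y\|_2\leq7\|y\|_2$. Now apply Lemma~\ref{lem:Hier}.
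\end{proof}

Given nonnegative weights $\lambda$ on a set $S$, a \emph{$\lambda$-split} is a partition of $S$ in which every part with at least two vertices has weight at most $\frac12\lambda(S)$. If $|S|\geq2$ and $\lambda(S)>0$, then a $\lambda$-split has at least two parts. For $v\in S\subseteq V(G)$, let
\[
\lambda_S(v):=\begin{cases}e(v,V(G)\setminus S)&\text{if }\partial(S)>0,\\ \deg(v)&\text{otherwise.}\end{cases}
\]
A node $S$ whose children form a $\lambda_S$-split is balanced, and $\lambda_S(S)>0$ if $G$ has no isolated vertices.

\subsection*{Tool \#4. Levels:}
Let $J$ be a graph in which each vertex $v$ has a \emph{length} $a(v)\geq0$, and let $U\subseteq V(J)$. Let $\delta(v)$ be the least total length of the vertices of a path from $U$ to $v$, including both endpoints. Let $I_v:=[\delta(v)-a(v),\delta(v)]$. If there is no such path, then $\delta(v):=\infty$ and $I_v:=\emptyset$. We say $v$ is \emph{on level} $s$ if $s\in I_v$, is \emph{below} level $s$ if $\delta(v)<s$, and is \emph{above} level $s$ otherwise.

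Since $\delta(w)-a(w)\leq\delta(v)$ for each edge $vw$, no edge joins a vertex below a level to a vertex above it. If $Y(s)$ is the set of vertices on level $s$, then
\begin{equation}\label{eqn:Levels}
\int_0^\infty a(Y(s))\,ds\;\leq\;\sum_{v\in V(J)}a(v)^2\enspace.
\end{equation}
The vertices with $\delta(v)<\infty$ are spanned by a \emph{shortest-path forest}, whose roots are the vertices of $U$, and in which the path from $v$ to its root has length $\delta(v)$. The intervals along such a path are consecutive.

\section{Planar Graphs}\label{sec:Planar}

Planar graphs have layouts without crossings, but we need small loads as well. In this section we prove the following.

\begin{theorem}\label{thm:Planar}
Every planar graph $G$ has cost $\kappa(G)=O(W(G))$.
\end{theorem}

The proof contracts sets that satisfy an isoperimetric inequality, and draws each such set by a circle packing. We need two lemmas. The first is a discrete form of Widman's hole-filling argument~\cite{Widman}.

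\begin{lemma}\label{lem:Sequence}
Let $\gamma>0$, and let $(z_j)_{j\in\mathbb Z}$ and $(\mu_j)_{j\in\mathbb Z}$ be nonnegative sequences of finite support such that, for all $a<b$,
\[
\sum_{a<j<b}z_j^2\;\leq\;\gamma\Big(z_a^2+z_b^2+\Big(\sum_{a\leq j<b}\mu_j\Big)^2\Big)\enspace.
\]
Then $\sum_jz_j\leq c\sum_j\mu_j$, where $c$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Fix $j$. For $r\geq1$ let $E_r:=\sum_{|i-j|<r}z_i^2$ and $m_r:=\sum_{|i-j|\leq r}\mu_i$. Then $E_r\leq\gamma(E_{r+1}-E_r+m_r^2)$. That is, $E_r\leq\theta(E_{r+1}+m_r^2)$, where $\theta:=\gamma/(1+\gamma)<1$. Since $E_r$ is bounded, $z_j^2=E_1\leq\sum_r\theta^rm_r^2$, and so $z_j\leq\sum_r\theta^{r/2}m_r$. Summing over $j$ proves the lemma with $c=\sum_r(2r+1)\theta^{r/2}$.
\end{proof}

The area estimate in the next proof is of the kind used for separators by Miller et al.~\cite{MTTV}.

\begin{lemma}\label{lem:Packing}
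Let $P$ be a set of vertices of a planar graph $G$ such that $\partial(P)^2\leq W(P)$, and $W(A)\leq2\,\partial(A)^2$ for every $A\subsetneq P$. Then $\kappa(G[P])=O(W(P))$. Here $W$ and $\partial$ refer to $G$.
\end{lemma}

\begin{proof}
By Koebe's Theorem~\cite{Koebe}, there are closed discs $D_v$ ($v\in P$) with disjoint interiors such that the discs of adjacent vertices touch. Let $r_v$ be the radius of $D_v$, and place $v$ at its centre. There are no crossings, and each edge $vw$ lies in $D_v\cup D_w$. Rotate this layout by a uniformly random angle. Fix $u\in P$, and take $u$ as the origin. We must show that $u$ has expected load $O(\sqrt{W(P)})$.

For $i\in\mathbb Z$, let $R_i$ be the annulus $\{x:2^i\leq|x|<2^{i+1}\}$, and let $N_i$ be the set of $v\in P\setminus\{u\}$ such that $D_v$ meets $R_i$. Only finitely many $N_i$ are nonempty. Let $s_{v,i}:=\min\{1,r_v/2^i\}$. For $v\in N_i$, the disc $D_v$ contains a disc of radius $2^is_{v,i}$ that lies within distance $2^{i+2}$ of the origin. Comparing areas, and then applying Cauchy--Schwarz,
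\begin{equation}\label{eqn:Area}
\sum_{v\in N_i}s_{v,i}^2\leq16,\qquad
\sum_{v\in M}s_{v,i}\deg(v)\leq4\sqrt{W(M)}\quad\text{for all }M\subseteq N_i .
\end{equation}

\smallskip
\textbf{Claim.} \emph{Let $u\in\Pi\subseteq P$. Let $\Lambda\subseteq\mathbb Z$ be unbounded above and below, such that the sets $N_i\setminus\Pi$ \textup{(}$i\in\Lambda$\textup{)} are pairwise disjoint. Then}
\[
\sum_{i\in\Lambda}\sqrt{W(N_i\setminus\Pi)}=O\big(\partial(P)+\vol(\Pi)\big)\enspace.
\]

To prove the claim, list $\Lambda$ in increasing order as $(i_j)_{j\in\mathbb Z}$. Let $P':=P\setminus\Pi$ and $z_j:=\sqrt{W(N_{i_j}\setminus\Pi)}$. A circle about the origin with radius uniform in $[2^i,2^{i+1})$ meets $D_v$ with probability at most $2s_{v,i}$. By \eqref{eqn:Area}, there is such a circle $C_j\subseteq R_{i_j}$ for which the vertices of $P'$ whose discs meet $C_j$ have volume at most $8z_j$. Let $\mu_j$ be the number of edges of $G$ leaving $P'$ whose endpoint in $P'$ lies on $C_j$ or strictly between $C_j$ and $C_{j+1}$. Then $\sum_j\mu_j\leq\partial(P)+\vol(\Pi)$.

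For $a<b$, let $A$ be the set of vertices of $P'$ whose discs lie strictly between $C_a$ and $C_b$. If $a<j<b$ then $N_{i_j}\setminus\Pi\subseteq A$, because these discs avoid $R_{i_a}$ and $R_{i_b}$. An edge that leaves $A$ either leaves $P'$, or ends at a vertex of $P'$ whose disc meets $C_a$ or $C_b$. Since $u\notin A$,
\[
\sum_{a<j<b}z_j^2\leq W(A)\leq2\,\partial(A)^2\leq2\Big(8z_a+8z_b+\sum_{a\leq j<b}\mu_j\Big)^2 .
\]
The claim follows from Lemma~\ref{lem:Sequence} with $\gamma=384$.

\smallskip
Next we remove the discs that meet many annuli. For the moment consider only even indices $i$, and call a vertex \emph{long} if it is in two of the sets $N_i$. The disc of a long vertex $v\in N_i$ has diameter at least $2^{i-1}$, so $s_{v,i}\geq\frac14$. By \eqref{eqn:Area}, each $N_i$ has at most $256$ long vertices.

Start with $\Pi:=\{u\}$ and perform the following step $256$ times. Choose a maximal set $\Lambda$ of even indices for which the sets $N_i\setminus\Pi$ are pairwise disjoint, and add the long vertices of these sets to $\Pi$. The added volume is at most $16\sum_{i\in\Lambda}\sqrt{W(N_i\setminus\Pi)}$, which is $O(\partial(P)+\vol(\Pi))$ by the claim. Initially $\partial(P)$ and $\vol(\Pi)$ are at most $\sqrt{W(P)}$. Hence $\vol(\Pi)=O(\sqrt{W(P)})$ at the end.

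In each step, $N_i\setminus\Pi$ loses all its long vertices if $i\in\Lambda$. If $i\notin\Lambda$ then it loses at least one, by maximality. So at the end no long vertex is outside $\Pi$, and the claim applies to the set of all even indices. Do the same for the odd indices, and let $\Pi$ be the union of the two sets obtained. Then
\begin{equation}\label{eqn:Annuli}
\vol(\Pi)+4\sum_{i\in\mathbb Z}\sqrt{W(N_i\setminus\Pi)}=O\big(\sqrt{W(P)}\big)\enspace.
\end{equation}

Suppose that $v\neq u$ is placed at $x\in R_i$. A random line through the origin meets $D_v$ with probability $\frac2\pi\arcsin(r_v/|x|)\leq r_v/|x|\leq s_{v,i}$. A line that meets an edge meets the disc of one of its endpoints. By \eqref{eqn:Area}, the expected load of $u$ is thus at most the left-hand side of \eqref{eqn:Annuli}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Planar}]
Start with $F:=G$, and repeat the following while $F$ has an edge. Choose an inclusion-minimal set $P\subseteq V(F)$ with $2\,\partial(P)^2<W(P)$, evaluated in $F$. Such a set exists since $V(F)$ satisfies the inequality, and $|P|\geq2$. Moreover $F[P]$ is connected. Otherwise its components $P_j$ would satisfy $W(P)=\sum_jW(P_j)\leq2\sum_j\partial(P_j)^2\leq2\,\partial(P)^2$. Replace $F$ by the planar graph $F/P$.

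This step decreases $W(F)$ by $W(P)-\partial(P)^2\geq\frac12W(P)$. By Lemma~\ref{lem:Packing}, $\kappa(F[P])+\partial(P)^2$ is at most a constant times the decrease. The preimages in $G$ of the chosen sets, together with $V(G)$ and the singletons, form a hierarchy. Its patterns are the graphs $F[P]$ and possibly one edgeless graph. The decreases sum to $W(G)$, so Lemma~\ref{lem:Hier} completes the proof.
\end{proof}

For clique-sums we need a slight extension.

\begin{lemma}\label{lem:Simplicial}
Let $Q$ be a graph, and let $J$ be a simple planar graph on a set $D\subseteq V(Q)$. Suppose that $Q-D$ has no edges, that adjacent vertices of $Q[D]$ are adjacent in $J$, and that the neighbours of each vertex of $Q-D$ form a clique of $J$. Then $\kappa(Q)+W(Q)=O(W(D))$, where degrees are taken in $Q$.
\end{lemma}

\begin{proof}
Order $D$ so that each vertex has at most five later neighbours in $J$. For $v\in D$, let $S_v$ consist of $v$ and the vertices outside $D$ whose first neighbour is $v$. The number of edges with an endpoint in $S_v$ is $m_v=\deg(v)+\sum_we(w,S_v\setminus\{v\})$, where $w$ ranges over the later neighbours of $v$ in $J$. The sets $S_v$ are disjoint, so by Cauchy--Schwarz $\sum_vm_v^2\leq12\,W(D)$. They cover all non-isolated vertices, so $W(Q)\leq\sum_v(2m_v)^2=O(W(D))$.

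Identifying each $S_v$ gives a planar graph in which $S_v$ has degree at most $m_v$. By Theorem~\ref{thm:Planar} its cost is $O(W(D))$. Also $\kappa(Q[S_v])+\partial(S_v)^2\leq2m_v^2$. Apply Lemma~\ref{lem:Hier} to the hierarchy formed by $V(Q)$, the sets $S_v$ and the singletons.
\end{proof}

\section{Graphs of Bounded Genus}\label{sec:Genus}

The next lemma is a weighted form of the planarisation theorem of Djidjev and Venkatesan~\cite{DVen}.

\begin{lemma}\label{lem:Planarise}
Let $J$ be a graph of Euler genus at most $g$ with nonnegative vertex lengths $a$. Then $J-Z$ is planar for some set $Z$ with $a(Z)^2\leq8g\sum_va(v)^2$.
\end{lemma}

\begin{proof}
Let $w:=\sum_va(v)^2$. We may assume that $g,w>0$ and, after adding edges between components, that $J$ is connected. Embed $J$ in a surface $\Sigma$ of Euler genus at most $g$. Define levels from a single vertex, and let $T$ be a shortest-path tree. Let $\rho:=\sqrt{w/(2g)}$. By \eqref{eqn:Levels}, for some $\xi$, the set $Z_1$ of vertices on the levels in $\xi+\rho\mathbb Z$ has $a(Z_1)\leq w/\rho$.

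For an edge $f=uv$ not in $T$, let $C_f$ be its fundamental cycle, and let $\eta_f:=\max\{\delta(u),\delta(v)\}$. Scan these edges in nondecreasing order of $\eta_f$. \emph{Select} $f$ if the class of $C_f$ in $H_1(\Sigma;\mathbb Z_2)$ is not spanned by the cycles of the edges selected earlier. At most $g$ edges are selected. For each selected $f$, put into $Z_2$ every vertex $v$ of $C_f$ with $I_v\subseteq[\eta_f-\rho,\eta_f]$. The vertices of $C_f$ lie on two root paths of $T$, so $a(Z_2)\leq2g\rho$. Thus $Z:=Z_1\cup Z_2$ has $a(Z)\leq\sqrt{8gw}$.

Let $K$ be a component of $J-Z$. The intervals of its vertices lie in one open interval $(s,s+\rho)$. A cycle of $K$ is the sum of the fundamental cycles of its non-tree edges. It is therefore homologous to a sum of cycles $C_f$ with $f$ selected and $\eta_f<s+\rho$. Each such $C_f$ is disjoint from $K$, since a common vertex $v$ would have $I_v\subseteq(s,\eta_f]$ and would be in $Z_2$. Hence any two cycles of $K$, distinct or not, have intersection number $0$ modulo $2$. A regular neighbourhood of $K$ thus has no handle and no cross-cap, and $K$ is planar.
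\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Genus}]
If $g=0$ then $\RCR{G}=0$. Otherwise apply Lemma~\ref{lem:Planarise} with $a=\deg$. By Corollary~\ref{cor:Delete} and Theorem~\ref{thm:Planar}, $\kappa(G)=O(W(G)+\vol(Z)^2)=O(g\,W(G))$.
\end{proof}

\section{$H$-Minor-Free Graphs}\label{sec:Minors}

A graph $J$ is \emph{$(g,q,h)$-embedded} if $J=G_0\cup G_1\cup\dots\cup G_{q'}$ for some $q'\leq q$, where:
\begin{itemize}
\item $G_0$ is embedded in a surface of Euler genus at most $g$,
\item the \emph{vortices} $G_1,\dots,G_{q'}$ are pairwise disjoint,
\item there are $q'$ disjoint closed discs in the surface, the $i$-th of which meets $G_0$ exactly in the \emph{boundary vertices} $V(G_0)\cap V(G_i)$, and these lie on its boundary in some order $u_1,\dots,u_r$,
\item $G_i$ has a path decomposition $(B_1,\dots,B_r)$ with $u_j\in B_j$ and $|B_j|\leq h$ for all $j$.
\end{itemize}
A graph $G$ has a \emph{$(g,q,h)$-structure} if it is a spanning subgraph of a graph $G^+$ with a tree decomposition $(\beta_x:x\in V(T))$ such that:
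\begin{itemize}
\item adjacent bags intersect in a clique of $G^+$ with at most $h$ vertices, and
\item each $G^+[\beta_x]$ becomes a $(g,q,h)$-embedded graph $J_x$ after deleting at most $h$ vertices.
\end{itemize}

The following theorem is due to Robertson and Seymour~\cite{RS}, with the bounds on the parameters due to Gorsky et al.~\cite{GSW}.\footnote{It is often phrased in terms of clique-sums and of surfaces in which $K_t$ does not embed. Such surfaces have Euler genus $O(t^2)$. The graph $G^+$ is the union of the summands. Counting edges shows that a clique in a summand has $O(h+\sqrt g)$ vertices, which gives the bound on intersections of bags after enlarging $h$.}

\begin{theorem}[\cite{GSW,RS}]\label{thm:Structure}
For every $t\geq5$ there are positive integers $g,q=O(t^2)$ and $h\leq t^{O(1)}$ such that every $K_t$-minor-free graph has a $(g,q,h)$-structure.
\end{theorem}

Theorem~\ref{thm:Main} is thus a consequence of the next result.

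\begin{theorem}\label{thm:Cost}
Every graph $G$ with a $(g,q,h)$-structure, where $h\geq1$, has cost $\kappa(G)=O\big((g+q+1)\,h\,W(G)\big)$.
\end{theorem}

We prove it by way of two lemmas. Let
\[
p:=2g+4q+3\qquad\text{and}\qquad b:=2h(p+1)\enspace.
\]
The first lemma adapts the tree--cotree construction of Eppstein~\cite{Eppstein} and Dujmovi\'c et al.~\cite{DMW}.

\begin{lemma}\label{lem:Collar}
Let $J$ be a $(g,q,h)$-embedded graph with vertex lengths. Define levels from the set $U$ of all vertices in vortices. For each $s>0$, the subgraph induced by the vertices below level $s$ has a tree decomposition in which every bag is the union of a set of total length at most $ps$ and a set of at most $ph$ vertices.
\end{lemma}

\begin{proof}
Discard the components of $J$ that avoid $U$, and assume that something remains. For each vortex, add the edges $u_ju_{j+1}$ to $G_0$ along the boundary of its disc. Add a vertex $z$ adjacent to all the boundary vertices. The resulting graph $G_0'$ is connected. It has Euler genus at most $g+2q$, since the discs can be joined by handles. In the shortest-path forest of $J$, the path from a vertex of $G_0$ to its root lies in $G_0$ and contains exactly one boundary vertex. These paths and the edges at $z$ form a spanning tree $F$ of $G_0'$, which we root at $z$.

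Take a $2$-cell embedding of $G_0'$ of Euler genus at most $g+2q$. Add edges, allowing loops and parallel edges, until every face has at most three corners. The duals of the edges outside $F$ form a connected graph on the faces. Let $F^*$ be a spanning tree of this graph. By Euler's Formula, at most $g+2q$ edges are \emph{spare}, that is, neither in $F$ nor dual to an edge of $F^*$. The bag of a face is the union of the root paths in $F$ from its corners and from the endpoints of all spare edges. This is a union of at most $p$ paths.

These bags form a tree decomposition of $G_0'$ indexed by $F^*$. Indeed, every edge is on a face. Suppose that a vertex $v$ is not in every bag, and let $F_v$ be the subtree of $F$ rooted at $v$. Then no spare edge meets $F_v$, and $v$ is in the bags of exactly those faces with a corner in $F_v$. A closed walk around $F_v$ visits exactly these faces. It crosses the edge from $v$ to its parent once, and every other edge that it crosses is dual to an edge of $F^*$. So these faces are connected in $F^*$.

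Delete $z$, and replace each boundary vertex $u_j$ by its set $B_j$ in every bag. Consecutive boundary vertices are adjacent, so the result is a tree decomposition of $J$. Each bag consists of at most $p$ paths of the shortest-path forest, each ending at a root, and at most $p$ sets $B_j$. On each of these paths, the vertices below level $s$ have total length less than $s$.
\end{proof}

We never draw a vortex directly. Instead we cut along a level. The part above the level is drawn using Sections~\ref{sec:Planar} and~\ref{sec:Genus}, and the part below it is divided using Lemma~\ref{lem:Collar}. A potential function pays for the cuts.

\begin{lemma}[Splitting Lemma]\label{lem:Split}
Let $G$ be a graph with a $(g,q,h)$-structure and no isolated vertices. There is a nonnegative function $\Phi$ on the subsets of $V(G)$, with $\Phi(V(G))\leq2W(G)$, that has the following property. For every $S\subseteq V(G)$ with nonnegative weights $\lambda$, there is a $\lambda$-split $\mathcal P$ of $S$, and a set $B$ of at most $b$ vertices that are singleton parts of $\mathcal P$, such that the pattern $Q$ of $\mathcal P$ satisfies
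\[
\kappa(Q)+W(Q)=O\Big(\vol(B)^2+p\Big(\Phi(S)-\sum_{P\in\mathcal P,\,|P|\geq2}\Phi(P)\Big)\Big)\enspace.
\]
\end{lemma}

\begin{proof}
Root $T$. Let $V_x$ be the set of vertices of $J_x$ that are not in the bag of the parent of $x$. The sets $V_x$ are pairwise disjoint, and $|\beta_x\setminus V_x|\leq2h$. In $J_x$, give each $v\in V_x$ length $\deg_G(v)$, and give the other vertices length $0$. Define levels in $J_x$ from the set $U_x$ of vertices in its vortices. For each $j\in\mathbb Z$, choose a level $s_{x,j}\in[2^j,2^{j+1})$ of minimum total length. Let $Y_{x,j}$ be the set of vertices of $V_x$ on this level. By \eqref{eqn:Levels}, $\sum_j2^j\vol(Y_{x,j})\leq W(V_x)$. Writing $y^+:=\max\{y,0\}$, define
\[
\Phi(S):=W(S)+\sum_{x\in V(T)}\sum_{j\in\mathbb Z}2^j\big(\vol(S\cap Y_{x,j})-p\,2^j\big)^+\enspace.
\]
Then $\Phi(V(G))\leq2W(G)$. Each term of $\Phi$ is monotone, and is superadditive on disjoint sets.

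\smallskip
\textbf{The partition.} Let $S$ and $\lambda$ be given. By Lemma~\ref{lem:Centroid}, there is an $x\in V(T)$ such that each component of $G[S\setminus\beta_x]$ has weight at most $\frac12\lambda(S)$. Call these components \emph{flaps}. The neighbours of a flap in $\beta_x$ form a clique of $G^+$. Let $R:=S\cap V_x$.

If $R\cap U_x=\emptyset$, then let $D_0:=R$, let $L,Y,X_1,B_1$ be empty, and let $\sigma:=0$.

Otherwise, a vertex of $R\cap U_x$ is in $Y_{x,j}$ for all $j<0$. So there is a largest integer $j$ with $\vol(S\cap Y_{x,j})\geq p\,2^{j+1}$. Let $\sigma:=2^j$. Let $L$, $Y$ and $D_0$ be the sets of vertices of $R$ below, on and above level $s_{x,j+1}$, respectively. By the choice of $j$, we have $\vol(Y)<4p\sigma$. Restrict the tree decomposition from Lemma~\ref{lem:Collar} to $J_x[L]$, and apply Lemma~\ref{lem:Centroid} to it twice:
\begin{enumerate}
\item with weight $\lambda(v)$ on each $v\in L$, and weight $\lambda(F)$ on the clique of neighbours in $L$ of each flap $F$;
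\item with weight $\deg(v)$ on each $v\in L\cap Y_{x,j}$.
\end{enumerate}
Since $s_{x,j+1}<4\sigma$, the union of the two bags obtained can be written as $X_1\cup B_1$, where $\vol(X_1)\leq8p\sigma$ and $|B_1|\leq2ph$.

In both cases $D_0$ avoids $U_x$, so $J_x[D_0]$ has Euler genus at most $g$. By Lemma~\ref{lem:Planarise}, there is a set $Z\subseteq D_0$ with $\vol(Z)^2\leq8g\,W(D_0)$ such that $J_x[D]$ is planar, where $D:=D_0\setminus Z$. Let
\[
B:=B_1\cup\big((S\cap\beta_x)\setminus V_x\big)\qquad\text{and}\qquad X:=X_1\cup Y\cup Z\enspace.
\]
Then $|B|\leq b$. A \emph{piece} is the vertex set of a component of $G[S]-(B\cup X\cup D)$. Let $\mathcal P$ consist of the pieces and the singletons of $B\cup X\cup D$.

A piece that avoids $L$ is a flap. A piece that meets $L$ consists of vertices from a single component of $J_x[L]-(X_1\cup B_1)$, and of flaps with a neighbour in that component. This is because flaps attach to cliques. By (1), $\mathcal P$ is a $\lambda$-split. Since $J_x$ has no edge between $L$ and $D_0$, a piece that meets $L$ has no neighbour in $D$. Thus the neighbours in $D$ of every piece form a clique of $J_x[D]$.

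\smallskip
\textbf{The potential.} Let $\phi$ be $\Phi(S)$ minus the sum of $\Phi$ over all pieces. We claim that
\begin{equation}\label{eqn:Drop}
\phi\;\geq\;W(D_0)+p\sigma^2\enspace.
\end{equation}
Every term of $\Phi$ contributes a nonnegative amount to $\phi$. The first contributes at least $W(D_0)$, since no piece meets $D_0$. Now suppose that $\sigma=2^j$. Let $\tau:=p\sigma$ and $y:=\vol(S\cap Y_{x,j})\geq2\tau$. For each piece $P$, let $y_P:=\vol(P\cap Y_{x,j})$. Then $\sum_Py_P\leq y$, and $y_P\leq y/2$ by (2). According to whether none, one, or at least two of the $y_P$ exceed $\tau$, the difference
\[
(y-\tau)-\sum_P(y_P-\tau)^+
\]
is at least $y-\tau$, $y/2$, or $\tau$. In each case it is at least $\tau$. So the term indexed by $(x,j)$ contributes at least $p\sigma^2$, which proves \eqref{eqn:Drop}. It follows that
\[
\vol(X)^2\;\leq\;2(12p\sigma)^2+16g\,W(D_0)\;\leq\;288\,p\,\phi\enspace.
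\]

\smallskip
\textbf{The pattern.} Let $Q':=Q-(B\cup X)$. Lemma~\ref{lem:Simplicial} applies to $Q'$ and $J_x[D]$. Hence $\kappa(Q')+W(Q')=O(W(D))=O(\phi)$. At most $\vol(B\cup X)$ edges of $Q$ are missing from $Q'$, so $W(Q)\leq2W(Q')+8\vol(B\cup X)^2$. With Corollary~\ref{cor:Delete}, this gives
\[
\kappa(Q)+W(Q)=O\big(\phi+\vol(B\cup X)^2\big)=O\big(\vol(B)^2+p\,\phi\big)\enspace.
\]
The lemma follows, since every part with at least two vertices is a piece.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cost}]
Isolated vertices do not affect the cost, so assume there are none. Build a hierarchy from the root downwards, by applying Lemma~\ref{lem:Split} with $\lambda=\lambda_S$ to each node $S$. Every node is balanced. The sets $B$ at distinct nodes are disjoint, so the terms $\vol(B)^2\leq b\,W(B)$ sum to at most $b\,W(G)$. The differences of $\Phi$ telescope to at most $2W(G)$. By Lemma~\ref{lem:Balance}, $\kappa(G)=O((b+p)W(G))$.
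\end{proof}

\section{Dependence on the Excluded Minor}\label{sec:Degree}

In this section we prove Theorem~\ref{thm:Degree}. The parameter $h$ enters Lemma~\ref{lem:Split} only through the set $B$. We therefore use that lemma only for large nodes, of which there are few, and use separators for the rest.

Lin~\cite{Lin} and Conroy et al.~\cite{CLS} recently proved the conjecture of Alon et al.~\cite{AST} that $n$-vertex $K_t$-minor-free graphs have balanced separators of size $O(t\sqrt n)$. Applying this recursively gives:\footnote{The earlier bound $O(t\sqrt{n\log n})$ of Plotkin et al.~\cite{PRS} can be used instead. It gives Theorem~\ref{thm:Degree} with $\log^2t$ in place of $\log t$.}

\begin{theorem}[\cite{CLS,Lin}]\label{thm:Separator}
Every $K_t$-minor-free graph with $n$ vertices has tree-width $O(t\sqrt n)$.
\end{theorem}

We convert this into a statement about edges, using the rounding argument of Lenstra et al.~\cite{LST}.

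\begin{lemma}\label{lem:EdgeSep}
Let $G$ be a $K_t$-minor-free graph with maximum degree $\Delta\geq1$. Every set $S\subseteq V(G)$ with nonnegative weights $\lambda$ has a $\lambda$-split whose pattern has $O\big(t\sqrt{\Delta\vol(S)}\big)$ edges.
\end{lemma}

\begin{proof}
Let $N:=\vol(S)/\Delta$. If $N\leq1$ then use the partition into singletons. Otherwise, partition $S$ into as few connected sets of volume at most $2\Delta$ as possible. Call these sets \emph{clusters}. A cluster is \emph{heavy} if its volume exceeds $\Delta$, and is \emph{light} otherwise. There are at most $N$ heavy clusters, and no two light clusters are adjacent. Set aside each light cluster that is adjacent to no other cluster. For each remaining light cluster $K$, let $d_K:=e(K,S\setminus K)\leq\Delta$.

Give each pair of a light cluster $K$ and a heavy cluster $M$ the value $e(K,M)$. The values sum to $d_K$ at $K$, and to at most $2\Delta$ at $M$. While the pairs of positive value contain a cycle, alternately increase and decrease the values around it until one vanishes. This preserves the sums, and ends with a forest. Root each of its trees at a heavy cluster. Assign each light cluster to one of its children if it has any, and otherwise to its parent. In the latter case the pair has value $d_K$. So the sum of $d_K$ over the clusters assigned to a given heavy cluster is at most $3\Delta$.

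A \emph{group} is a heavy cluster together with the clusters assigned to it. Each group is connected, and is incident to at most $5\Delta$ edges between distinct clusters. Contracting the groups gives a $K_t$-minor-free graph with at most $N$ vertices. By Theorem~\ref{thm:Separator} and Lemma~\ref{lem:Centroid}, we can delete $O(t\sqrt N)$ groups so that each component formed by the other groups has weight at most $\frac12\lambda(S)$.

Take as parts these components, the clusters in the deleted groups, and the clusters set aside. At most one of these clusters has weight more than $\frac12\lambda(S)$. Break it into singletons. The pattern has $O(t\sqrt N\Delta)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Degree}]
We may assume that $t\geq5$ and that $G$ has no isolated vertices. Let $\Delta:=\Delta(G)$ and $m:=\|G\|$. By Theorem~\ref{thm:Structure}, $p=O(t^2)$ and $\log b=O(\log t)$.

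Build a hierarchy from the root downwards. At a node $S$, use the weights $\lambda_S$ if its depth is even, and the weights $\deg$ if its depth is odd. Call $S$ \emph{large} if $\vol(S)>b^2\Delta$. Split large nodes by Lemma~\ref{lem:Split}, and the others by Lemma~\ref{lem:EdgeSep}. By Lemma~\ref{lem:Balance}, it suffices to bound $\sum_S(\kappa(G_S)+W(G_S))$.

A node has at most half the volume of its grandparent. Thus for every $y>0$, each vertex is in at most two nodes with volume in $(y,2y]$. These nodes therefore have total volume at most $4m$.

It follows that there are at most $8m/(b^2\Delta)$ large nodes. At each of them, $\vol(B)^2\leq b^2\Delta^2$. The parent of a large node is large, so the differences of $\Phi$ again telescope to at most $2W(G)\leq4\Delta m$. Hence the large nodes contribute $O(p\,\Delta m)$.

For the other nodes, use $\kappa(G_S)+W(G_S)\leq5\|G_S\|^2$. The nodes with $\Delta<\vol(S)\leq b^2\Delta$ have total volume $O(m\log b)$. By Lemma~\ref{lem:EdgeSep} they contribute $O(t^2\Delta m\log b)$. Finally, $\|G_S\|\leq\vol(S)$, so the nodes of volume at most $\Delta$ contribute at most $5\sum_{i\geq0}2^{-i}\Delta\cdot4m=O(\Delta m)$.
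\end{proof}

\section{Graphs of Bounded Tree-Width}\label{sec:Treewidth}

Here the balancing tool suffices, and loads are not needed.

\begin{proof}[Proof of Theorem~\ref{thm:Convex}]
Assume that $G$ has no isolated vertices. Build a hierarchy as follows. For each node $S$, Lemma~\ref{lem:Centroid} gives a set $X_S\subseteq S$ of at most $k+1$ vertices such that the singletons of $X_S$ and the components of $G[S]-X_S$ form a $\lambda_S$-split. Let these be the children of $S$. The sets $X_S$ are disjoint and $\|G_S\|\leq\vol(X_S)$. Thus $\sum_S\|G_S\|^2\leq(k+1)W(G)$. Since $W(G_S)\leq4\|G_S\|^2$, Lemma~\ref{lem:Balance} gives $\sum_S\partial(S)^2=O(k\,W(G))$.

Order the vertices so that every node is an interval, and place them around a circle in this order. For an edge $f$, let $S(f)$ be the smallest node containing both its endpoints, so that $f$ is an edge of $G_{S(f)}$. If $f$ and $f'$ cross, then each has an endpoint between the endpoints of the other. So $S(f)$ and $S(f')$ are nested, say $S:=S(f)\subseteq S(f')$, and $f'$ has an endpoint in $S$. Then $f'$ either is an edge of $G_S$ or leaves $S$. Hence
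\[
\CCR{G}\;\leq\;\sum_S\|G_S\|\big(\|G_S\|+\partial(S)\big)\;=\;O(k\,W(G))\enspace.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:Lower}

We apply a construction from \cite{DKMW,PT} to cubic expanders.

\begin{proposition}\label{prop:Lower}
There is a constant $c>0$ with the following property. For every sufficiently large even integer $r$ and every integer $d\geq1$, there is a graph $G$ with maximum degree $3d$, tree-width at most $r$, Euler genus at most $3r$, and no $K_t$-minor whenever $t(t-1)>3r$, such that
\[
\CR{G}\;\geq\;c\,r\,\Delta(G)\,\|G\|\;\geq\;\tfrac{c}{2}\,r\sum_{v\in V(G)}\deg(v)^2\enspace.
\]
\end{proposition}

\begin{proof}
Let $F$ be a cubic graph on $r$ vertices with $\CR{F}=\Omega(r^2)$. A random cubic graph has this property; see \cite[Section~1]{WT}. Obtain $G$ by replacing each edge of $F$ by $d$ paths of length two. Then $\Delta(G)\|G\|=9rd^2$. The claims about tree-width, genus and minors hold because $F$ has $r$ vertices and $3r/2$ edges.

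In a drawing of $G$, choose one path for each edge of $F$ independently and uniformly, and remove self-crossings. This gives a drawing of $F$ in which each crossing survives with probability at most $d^{-2}$. Thus $\CR{G}\geq d^2\,\CR{F}$.
\end{proof}

Hence Theorems~\ref{thm:Genus} and~\ref{thm:Convex} are tight. Taking $r$ of order $t^2$ shows that the coefficients in Theorem~\ref{thm:Degree}, and in Theorem~\ref{thm:Main} with $H=K_t$, must be $\Omega(t^2)$. Disjoint copies give such examples with arbitrarily many vertices. We leave open whether every $K_t$-minor-free graph $G$ satisfies $\RCR{G}=O\big(t^2\sum_v\deg(v)^2\big)$.

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3:801--808, 1990.

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41:153--180, 1994.

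\bibitem{BL} S.~N. Bhatt and F.~T. Leighton. A framework for solving VLSI graph layout problems. \emph{J. Comput. System Sci.} 28:300--343, 1984.

\bibitem{BD} D.~Bienstock and N.~Dean. Bounds for rectilinear crossing numbers. \emph{J. Graph Theory} 17:333--348, 1993.

\bibitem{BPT} K.~J. B\"or\"oczky, J.~Pach, and G.~T\'oth. Planar crossing numbers of graphs embeddable in another surface. \emph{Internat. J. Found. Comput. Sci.} 17:1005--1015, 2006.

\bibitem{CLS} J.~Conroy, H.~Le, and J.~Spalding-Jamieson. $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663, 2026.

\bibitem{DVen} H.~N. Djidjev and S.~M. Venkatesan. Planarization of graphs embedded on surfaces. In \emph{Proc. WG '95}, LNCS 1017, pp.~62--72. Springer, 1995.

\bibitem{DV} H.~N. Djidjev and I.~Vr\v{t}o. Planar crossing numbers of graphs of bounded genus. \emph{Discrete Comput. Geom.} 48:393--415, 2012.

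\bibitem{DKMW} V.~Dujmovi\'c, K.~Kawarabayashi, B.~Mohar, and D.~R. Wood. Tight upper bounds on the crossing number in a minor-closed class. arXiv:1807.11617, 2018. Preliminary version in \emph{Proc. SoCG '08}, pp.~375--384.

\bibitem{DL} V.~Dujmovi\'c and C.~La Rose. Rectilinear crossing number of graphs excluding single-crossing graphs as minors. arXiv:2402.15034, 2024.

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127:111--147, 2017.

\bibitem{Eppstein} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{Proc. SODA '03}, pp.~599--608, 2003.

\bibitem{GSW} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532, 2025.

\bibitem{Koebe} P.~Koebe. Kontaktprobleme der konformen Abbildung. \emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.} 88:141--164, 1936.

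\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Programming} 46:259--271, 1990.

\bibitem{Lin} X.~Lin. On separators in $K_h$-minor-free graphs. arXiv:2610.40270, 2026.

\bibitem{MTTV} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44:1--29, 1997.

\bibitem{PT} J.~Pach and G.~T\'oth. Crossing number of toroidal graphs. In \emph{Proc. GD '05}, LNCS 3843, pp.~334--342. Springer, 2006.

\bibitem{PRS} S.~Plotkin, S.~Rao, and W.~D. Smith. Shallow excluded minors and improved graph decompositions. In \emph{Proc. SODA '94}, pp.~462--470, 1994.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89:43--76, 2003.

\bibitem{SSSV} F.~Shahrokhi, O.~S\'ykora, L.~A. Sz\'ekely, and I.~Vr\v{t}o. The gap between crossing numbers and convex crossing numbers. In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, pp.~249--258. Amer. Math. Soc., 2004.

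\bibitem{Widman} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5:299--308, 1971.

\bibitem{WT} D.~R. Wood and J.~A. Telle. Planar decompositions and the crossing number of graphs with an excluded minor. \emph{New York J. Math.} 13:117--146, 2007.

\end{thebibliography}

\end{document}
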